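\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pleq}{\preccurlyeq}
\newcommand{\Gtil}{\widetilde{G}}
\newcommand{\sighat}{\hat{\sigma}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Draw}{\ensuremath{\mathtt{Draw}}}
\newcommand{\Score}{\ensuremath{\mathtt{Score}}}
\newcommand{\AvgSparsify}{\ensuremath{\mathtt{AvgSparsify}}}
\newcommand{\algbox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\begin{document}

\title{Spectral Sparsification by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Spielman and Teng that every weighted graph has a spectral sparsifier of nearly-linear size that can be computed in nearly-linear time.

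The algorithm puts a Cauchy random variable on each vertex and visits the edges from heaviest to lightest, moving the two numbers on each edge toward each other. The differences it sees determine the probabilities with which the edges are sampled. It uses no graph partitioning, spanners, shortest paths, linear solver or recursion. For arbitrary positive weights it runs in time $O(m\log^2 n)$ and, with high probability, returns a $(1+\epsilon)$-approximation with $O(\epsilon^{-2}n\log^3 n)$ edges.
\end{abstract}

\section{Introduction}

To sparsify a graph is to replace it by one with few edges that behaves in nearly the same way. Bencz\'ur and Karger~\cite{BK} showed how to do this while preserving the weight of every cut. Spielman and Teng~\cite{ST} asked for more: that the sparse graph preserve the Laplacian quadratic form of $G=(V,E,w)$,
\[
  x^T L_G x=\sum_{(u,v)\in E} w_{(u,v)}\,(x(u)-x(v))^2 .
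\]
In their terminology, $\Gtil$ is a \emph{$(1+\epsilon)$-approximation} of $G$ if
\[
  (1+\epsilon)^{-1}\,x^TL_{\Gtil}x\;\le\; x^TL_Gx\;\le\;(1+\epsilon)\,x^TL_{\Gtil}x
  \qquad\text{for all } x\in\R^V .
\]

Their main theorem concerns a weighted graph with $n$ vertices and $m$ edges, and parameters $\epsilon\in(1/n,1/3)$ and $p\in(0,1/2)$. It provides a re-weighted subgraph that, with probability at least $1-p$, is a $(1+\epsilon)$-approximation with $O(\epsilon^{-2}n\log^{33}(n/p))$ edges. The expected running time is $O(m\log(1/p)\log^{17}n)$, which depends on neither $\epsilon$ nor the weights. A second version of the theorem also limits how much the edges at any one vertex are scaled up~\cite[Section~10]{ST}.

We prove both versions (Theorem~\ref{thm:main}), with
\[
  O\big(\epsilon^{-2}\,n\log^2 n\,\log(n/p)\big)\ \text{ edges}
  \quad\text{and worst-case time}\quad
  O\big(m\log n\,\log(n/p)\big).
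\]

The proof studies the following process. Every vertex holds a probability distribution, at first concentrated on itself. We visit each edge once, in order of decreasing weight, and let its endpoints exchange an $\eta$ fraction of what they hold. We make three observations.
\begin{enumerate}
\item If an edge carries much more than an $\eta$ fraction of $x^TL_Gx$ for some $x$, then its endpoints hold very different distributions when it is visited.
\item This can happen for only $O(n\log n/\eta)$ edges, because mixing different distributions creates entropy.
\item We can detect when it happens by running the process on random numbers in place of distributions.
\end{enumerate}
Each takes a paragraph or two to prove. Together they tell us how important each edge can be, and one round of random sampling then produces the sparsifier.

\section{The Bigger Picture}

Spielman and Teng sample inside subgraphs of high conductance. Most of their effort goes into finding such subgraphs quickly and into reducing weighted graphs to unweighted ones. Spielman and Srivastava~\cite{SS} showed that one may instead sample each edge according to its \emph{leverage score}, the largest fraction of $x^TL_Gx$ that it can carry. Upper bounds on these scores suffice~\cite{SS,KMP}. The difficulty of the theorem thus lies in quickly computing upper bounds with a small sum. There have been two main approaches.

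The first, used in~\cite{SS}, combines random projection with a nearly-linear time solver for Laplacian systems. This moves the work into the solver. Even the particularly simple solver of Kyng and Sachdeva~\cite{KS} requires a matrix martingale analysis of randomized Gaussian elimination.

The second certifies that an edge is unimportant by exhibiting many short paths between its endpoints. Kapralov and Panigrahy~\cite{KP} do so with distance oracles for random subgraphs. Koutis~\cite{Koutis} repeatedly sets aside a bundle of Baswana--Sen spanners~\cite{BS} and samples the remaining edges. His argument is short once spanners are available, but its running time has a factor $\epsilon^{-2}$, as does the refinement in~\cite{KPPS}. The closest work to ours is the recent algorithm of Baumann and Z\"ocklein~\cite{BZ}, who replace the oracles of~\cite{KP} by low-diameter decompositions. They obtain $O(\epsilon^{-2}n\log^3n)$ edges with work $O(m\log n\log(nW))$, where $W$ is the largest weight. Their analysis builds on two lemmas of~\cite{KP}, the decomposition of Miller, Peng and Xu~\cite{MPX}, and the sampling theorem of~\cite{SS}.

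We keep the outer form of~\cite{KP,BZ}: run logarithmically many trials at each of logarithmically many scales, and then sample once. But a trial is now a single loop doing a few arithmetic operations per edge, the weights enter it only through the order of the edges, and its analysis needs no theorem about graphs.

The individual tools are known, and we credit them where they are used. Ranking edges by the differences of smoothed random vectors is also an old idea. It is the \emph{algebraic distance} of Ron, Safro and Brandt~\cite{RSB} and Chen and Safro~\cite{CS}, which John and Safro~\cite{JS} applied to sparsification as a heuristic. To our knowledge, the bound on leverage scores in Theorem~\ref{thm:scores} and the resulting algorithm are new.

\section{Outline}

Section~\ref{sec:background} defines the averaging process and the score it gives to each edge, and Section~\ref{sec:examples} illustrates them. Section~\ref{sec:sampling} proves the standard sampling bound. The three observations above are proved in Sections~\ref{sec:averaging} and~\ref{sec:approx}, and Section~\ref{sec:main} assembles the algorithm.

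\section{Background and Notation}\label{sec:background}

We write $\log$ for the base-$2$ logarithm and $\ln$ for the natural one. For symmetric matrices, $A\pleq B$ means that $B-A$ is positive semi-definite. Graphs are simple and have positive weights, but need not be connected. We discard isolated vertices, so $n/2\le m\le n^2$. The number of edges at a vertex $v$ is $d_v$.

\emph{We number the edges $(u_1,v_1),\dots,(u_m,v_m)$ so that $w_1\ge w_2\ge\dots\ge w_m$.} Let $b_t\in\R^V$ be $1$ at $u_t$, $-1$ at $v_t$, and $0$ elsewhere. Then
\[
  L_G=\sum_{t=1}^m w_t\,b_tb_t^T .
\]

For a \emph{rate} $\eta\in(0,1/2]$, define
\[
  P_0=I,\qquad P_t=(I-\eta\, b_tb_t^T)\,P_{t-1}.
\]
If $\mu$ and $\nu$ are rows $u_t$ and $v_t$ of $P_{t-1}$, then step $t$ replaces them by $(1-\eta)\mu+\eta\nu$ and $\eta\mu+(1-\eta)\nu$, and changes no other row. So every row of every $P_t$ is a probability distribution. The \emph{gap} of edge $t$ is the distance between the two rows just before they are mixed:
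\[
  \delta_t(\eta)=\norm{\mu-\nu}_1=\norm{P_{t-1}^Tb_t}_1 .
\]
With $J=\lceil\log(8m)\rceil$, the \emph{score} of edge $t$ is
\[
  \sigma_t=\sum_{\eta\in\{2^{-1},\,2^{-2},\,\dots,\,2^{-J}\}}\eta\,\delta_t(\eta)^2 .
\]

We use two classical facts. The first is the Golden--Thompson inequality~\cite{Golden,Thompson}: $\Tr e^{A+B}\le\Tr(e^Ae^B)$ for symmetric matrices $A$ and $B$. The second concerns the standard Cauchy distribution, whose density is $1/(\pi(1+z^2))$. If $z$ is a vector of independent standard Cauchy variables and $a$ is fixed, then $a^Tz$ is distributed as $\norm{a}_1$ times a standard Cauchy variable. This is immediate from the characteristic function $e^{-|\xi|}$.

Running times count arithmetic operations on real numbers and draws of uniform or Cauchy variables. Section~\ref{sec:final} explains why the Cauchy variables need few bits.

\section{Two Examples}\label{sec:examples}

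\paragraph{A bridge.}
Suppose that edge $t$ is the only edge between two cliques on $k$ vertices. Every sparsifier must keep it. Nothing crosses between the cliques before step $t$, so the two rows have disjoint supports, $\delta_t(\eta)=2$ at every rate, and $\sigma_t\ge2$. This is why we measure gaps in $\ell_1$. If the rows are uniform on their cliques, their Euclidean distance is only $\sqrt{2/k}$.

\paragraph{Parallel edges.}
For this example only, let two vertices be joined by $m$ edges of weight~$1$. Then $\delta_t(\eta)=2(1-2\eta)^{t-1}$, which is large for $t\ll1/\eta$ and negligible for $t\gg1/\eta$. So one rate tests the importance of an edge against one threshold. Summing over the rates gives $\sigma_t=\Theta(1/t)$, the share of edge $t$ among the first $t$ edges.

\section{Sampling Edges}\label{sec:sampling}

In this section we show that upper bounds on leverage scores are enough for sampling. The procedure is that of Spielman and Srivastava~\cite{SS}, and the proof is that of Ahlswede and Winter~\cite{AW}. We include it to keep the paper self-contained.

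\begin{theorem}[Sampling]\label{thm:sampling}
Let $A_1,\dots,A_m$ be positive semi-definite $n\times n$ matrices with sum $A$. Let $s_1,\dots,s_m$ be positive numbers with sum $S$ such that $A_t\pleq s_tA$ for all $t$. Let $\epsilon\in(0,1]$ and $c=\Draw(s,q)$. Then, with probability at least $1-2n\,e^{-\epsilon^2q/(16S)}$,
\[
  (1-\epsilon/2)\,A\;\pleq\;\sum_t c_tA_t\;\pleq\;(1+\epsilon/2)\,A .
\]
\end{theorem}

\algbox{
$c=\Draw(s,q)$
\begin{enumerate}
\item Set $S=\sum_t s_t$ and $c_1=\dots=c_m=0$.
\item Repeat $q$ times, independently: choose $t$ with probability $s_t/S$, and add $S/(qs_t)$ to $c_t$.
\end{enumerate}}

\begin{proof}
Every $A_t$ vanishes on the kernel of $A$. By restricting to the range of $A$ and multiplying on both sides by $A^{-1/2}$, we may assume that $A=I$, in dimension at most $n$.

Let $X_i=A_t/s_t$, where $t$ is the $i$th index chosen, so that $0\pleq X_i\pleq I$ and $\E X_i=I/S$. Put $Y_i=X_1+\dots+X_i$ and $k=q/S$. Then $\sum_tc_tA_t=Y_q/k$. For $|\theta|\le1$ and $a\in[0,1]$ we have $e^{\theta a}\le1+(\theta+\theta^2)a$, and hence $\E\, e^{\theta X_i}\pleq e^{(\theta+\theta^2)/S}I$. By Golden--Thompson and independence,
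\[
  \E\Tr e^{\theta Y_i}\le\E\Tr\big(e^{\theta Y_{i-1}}e^{\theta X_i}\big)
  \le e^{(\theta+\theta^2)/S}\;\E\Tr e^{\theta Y_{i-1}} .
\]
Thus $\E\Tr e^{\theta Y_q}\le n\,e^{(\theta+\theta^2)k}$. If $Y_q/k$ has an eigenvalue outside $[1-\epsilon/2,1+\epsilon/2]$, then $\Tr e^{\theta Y_q}\ge e^{(\theta+2\theta^2)k}$ for one of $\theta=\pm\epsilon/4$. By Markov's inequality, each of these two events has probability at most $n\,e^{-\epsilon^2k/16}$.
\end{proof}

\section{Averaging Along Edges}\label{sec:averaging}

We now prove that the scores bound the leverage scores and have a small sum. There is no randomness in this section.

\begin{theorem}[Scores]\label{thm:scores}
For every weighted graph $G$,
\begin{itemize}
\item[(A.1)] $w_t\,b_tb_t^T\pleq16\,\sigma_t\,L_G$ for every $t$, and
\item[(A.2)] $\sum_t\sigma_t\le2Jn\ln n$.
\end{itemize}
\end{theorem}

Each part comes from one lemma. The first says that averaging barely moves a vector that varies little across edges. Its proof is the usual regret calculation for gradient descent with squared loss, as in Cesa-Bianchi, Long and Warmuth~\cite{CLW}.

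\begin{lemma}[Drift]\label{lem:drift}
For every rate $\eta$, every $x\in\R^V$ and every $t\ge0$,
\[
  \norm{P_tx-x}_2^2\le\eta\sum_{i\le t}(b_i^Tx)^2 .
\]
\end{lemma}

\begin{proof}
Both sides vanish for $t=0$. For $t\ge1$, let $y=P_{t-1}x$, $\alpha=b_t^Ty$ and $\beta=b_t^Tx$, so that $P_tx=y-\eta\alpha b_t$. As $\norm{b_t}_2^2=2$ and $2\eta\le1$,
\[
  \norm{P_tx-x}_2^2-\norm{y-x}_2^2
  =-2\eta\alpha(\alpha-\beta)+2\eta^2\alpha^2
  \le\eta(2\alpha\beta-\alpha^2)
  \le\eta\beta^2 .
\]
The lemma follows by induction.
\end{proof}

The second lemma charges the gaps to the total entropy of the rows. Khandekar, Khot, Orecchia and Vishnoi~\cite{KKOV} used this potential in the cut-matching game. Benjamini, Duminil-Copin, Kozma and Yadin~\cite{BDKY} similarly used entropy to compare random walks started at neighboring vertices.

\begin{lemma}[Entropy]\label{lem:entropy}
For every rate $\eta$, we have $\sum_t\eta\,\delta_t(\eta)^2\le2n\ln n$.
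\end{lemma}

\begin{proof}
Let $H(\mu)=-\sum_v\mu(v)\ln\mu(v)$. The sum of the entropies of the rows of $P_t$ starts at $0$ and never exceeds $n\ln n$. So it suffices to show that step $t$ increases it by at least $\eta\delta^2/2$, where $\delta=\delta_t(\eta)$.

Let $\mu$ and $\nu$ be the rows being mixed, and put $\rho_a=(1-a)\mu+a\nu$ and $h(a)=H(\rho_a)$. For $0<a<1$, Cauchy--Schwarz gives
\[
  -h''(a)=\sum_{v:\,\rho_a(v)>0}\frac{(\mu(v)-\nu(v))^2}{\rho_a(v)}
  \;\ge\;\norm{\mu-\nu}_1^2=\delta^2 .
\]
So $h(a)-a(1-a)\delta^2/2$ is concave on $[0,1]$, and
\[
  h(a)\ge(1-a)h(0)+a\,h(1)+a(1-a)\delta^2/2 .
\]
Adding the cases $a=\eta$ and $a=1-\eta$ shows that the increase, $h(\eta)+h(1-\eta)-h(0)-h(1)$, is at least $\eta(1-\eta)\delta^2\ge\eta\delta^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scores}]
Summing Lemma~\ref{lem:entropy} over the $J$ rates gives (A.2).

For (A.1), we must show that $w_t(b_t^Tx)^2\le16\,\sigma_t\,x^TL_Gx$ whenever $b_t^Tx\ne0$. After shifting and scaling, $x(u_t)=1$ and $x(v_t)=0$. We may also truncate the entries of $x$ to $[0,1]$, as this preserves the left side and does not increase the right. Let
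\[
  Q=\sum_{i\le t}(b_i^Tx)^2 .
\]
Then $1\le Q\le m$, and $x^TL_Gx\ge w_tQ$ because the edges are sorted. So it suffices to prove $\sigma_t\ge1/(16Q)$.

One of the $J$ rates satisfies $1/(16Q)<\eta\le1/(8Q)$. At this rate, Lemma~\ref{lem:drift} gives $\norm{P_{t-1}x-x}_2^2\le1/8$, and so
\[
  b_t^TP_{t-1}x\;\ge\;b_t^Tx-\sqrt2\cdot\sqrt{1/8}\;=\;1/2 .
\]
On the other hand, $P_{t-1}$ fixes the all-ones vector $\mathbf 1$, and the entries of $x-\frac12\mathbf 1$ lie in $[-\frac12,\frac12]$. So
\[
  b_t^TP_{t-1}x\;=\;b_t^TP_{t-1}\big(x-\tfrac12\mathbf 1\big)\;\le\;\delta_t(\eta)/2 .
\]
Hence $\delta_t(\eta)\ge1$, and $\sigma_t\ge\eta>1/(16Q)$.
\end{proof}

\section{Approximate Scores}\label{sec:approx}

The matrices $P_t$ are too large to maintain, but a vector $P_tz$ can be updated in constant time per edge. Khandekar, Rao and Vazirani~\cite{KRV} likewise follow a product of averaging matrices through its action on random vectors. As we need $\ell_1$ distances, we use the estimator of Indyk~\cite{Indyk}: take $z$ to be Cauchy, and report a median.

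\begin{theorem}[\Score]\label{thm:estimate}
Let $p\in(0,1/2)$ and $\sighat=\Score(G,p)$. With probability at least $1-p$,
\[
  \sigma_t/3\le\sighat_t\le3\sigma_t\qquad\text{for all } t .
\]
The running time of \Score\ is $O(m\log n\log(n/p))$.
\end{theorem}

\algbox{
$\sighat=\Score(G,p)$, where the edges of $G$ are sorted by decreasing weight.
\begin{enumerate}
\item Set $\sighat_1=\dots=\sighat_m=0$. Let $r$ be the least odd integer with $r\ge18\ln(2mJ/p)$.
\item For $\eta=2^{-1},2^{-2},\dots,2^{-J}$:
  \begin{enumerate}
  \item Fill vectors $z_1,\dots,z_r\in\R^V$ with independent standard Cauchy variables.
  \item For $t=1,\dots,m$:
    \begin{enumerate}
    \item For each $i$, set $g_i=z_i(u_t)-z_i(v_t)$, subtract $\eta g_i$ from $z_i(u_t)$, and add $\eta g_i$ to $z_i(v_t)$.
    \item Add $\eta\cdot\operatorname{median}(g_1^2,\dots,g_r^2)$ to $\sighat_t$.
    \end{enumerate}
  \end{enumerate}
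\end{enumerate}}

\begin{proof}
Fix $\eta$ and $t$. Then $g_i=b_t^TP_{t-1}z_i$, where $z_i$ denotes the vector as first drawn. So the $g_i$ are independent copies of $\delta_t(\eta)\,C$, with $C$ standard Cauchy. As $\Pr[|C|\le a]=(2/\pi)\arctan a$, each of the events $C^2<1/3$ and $C^2>3$ has probability $1/3$. If $N$ counts the occurrences of one such event in $r$ trials, then
\[
  \Pr[N\ge r/2]\le2^{-r/2}\,\E\,2^N=(8/9)^{r/2}\le e^{-r/18}.
\]
So the median lies between $\delta_t(\eta)^2/3$ and $3\delta_t(\eta)^2$, except with probability $2e^{-r/18}\le p/(mJ)$. A union bound over $\eta$ and $t$ proves the first claim. Medians can be found in linear time, so the running time is $O(mJr)$.
\end{proof}

\section{Sparsifying Weighted Graphs}\label{sec:main}

If $\Gtil$ gives edge $t$ the weight $c_tw_t$, the \emph{blow-up} of a vertex $v$ is the average of $c_t$ over the $d_v$ edges of $G$ at $v$. The second version of the theorem in~\cite{ST} keeps every blow-up at most $2$. To achieve this we add a degree term to the sampling weights, a device we take from~\cite{SS}.

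\algbox{
$\Gtil=\AvgSparsify(G,\epsilon,p)$
\begin{enumerate}
\item Sort the edges by decreasing weight, and set $\sighat=\Score(G,p/2)$.
\item Set $s_t=48\,\sighat_t+1/d_{u_t}+1/d_{v_t}$, $\;S=\sum_ts_t$, and $q=\lceil16\,S\,\epsilon^{-2}\ln(8n/p)\rceil$.
\item If $q\ge m$, return $G$. Otherwise, set $c=\Draw(s,q)$ and return the graph in which edge $t$ has weight $c_tw_t$, omitting edges of weight $0$.
\end{enumerate}}

\begin{theorem}[\AvgSparsify]\label{thm:main}
Let $G$ be a graph with $n$ vertices, $m$ edges and arbitrary positive weights. Let $\epsilon\in(0,1]$, $p\in(0,1/2)$ and $\Gtil=\AvgSparsify(G,\epsilon,p)$. Then
\begin{itemize}
\item[(M.1)] $\Gtil$ is a re-weighted subgraph of $G$,
\end{itemize}
and with probability at least $1-p$,
\begin{itemize}
\item[(M.2)] $\Gtil$ is a $(1+\epsilon)$-approximation of $G$,
\item[(M.3)] $\Gtil$ has $O(\epsilon^{-2}n\log^2n\log(n/p))$ edges, and
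\item[(M.4)] no vertex has blow-up greater than $2$.
\end{itemize}
The running time is always $O(m\log n\log(n/p))$.
\end{theorem}

\begin{proof}
Property (M.1) is clear. Sorting takes time $O(m\log m)$. So does \Draw, by binary search in the prefix sums of $s$, because it is called only when $q<m$. The running time now follows from Theorem~\ref{thm:estimate}.

With probability at least $1-p/2$, we have $\sigma_t/3\le\sighat_t\le3\sigma_t$ for all $t$. Fix such an outcome of \Score. By (A.2),
\[
  S\le288\,Jn\ln n+n=O(n\log^2n).
\]
The output has at most $q$ edges, which gives (M.3). If the output is $G$ itself, then (M.2) and (M.4) are trivial. Otherwise, we apply Theorem~\ref{thm:sampling} twice. By the choice of $q$, each application fails with probability at most $p/4$.

First take $A_t=w_tb_tb_t^T$, so that $A=L_G$. The hypothesis holds by (A.1), as $s_t\ge16\sigma_t$. We obtain
\[
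  (1-\epsilon/2)L_G\pleq L_{\Gtil}\pleq(1+\epsilon/2)L_G ,
\]
which implies (M.2) because $1-\epsilon/2\ge1/(1+\epsilon)$.

Next take $A_t$ to be the diagonal matrix with entries $1/d_{u_t}$ at $u_t$, $1/d_{v_t}$ at $v_t$, and $0$ elsewhere. Then $A=I$ and $A_t\pleq s_tI$. The diagonal entries of $\sum_tc_tA_t$ are the blow-ups of the vertices, so all of these are at most $1+\epsilon/2$. This gives (M.4).
\end{proof}

Since $\log(n/p)\le2\log n\log(1/p)$, these bounds imply those of both versions of the theorem of Spielman and Teng.

\section{Final Remarks}\label{sec:final}

The heavy tails of the Cauchy distribution do not call for high precision. With probability at least $1-p$, all $nrJ$ variables drawn by \Score\ have absolute value at most $nrJ/p$. An averaging step increases neither the largest absolute value in a vector nor the largest error. So we may round the initial values and every update to within $1/(10m^2)$, using $O(\log(n/p))$ bits, and each $|g_i|$ changes by at most $1/(5m)$. The proof of (A.1) uses only a term with $\delta_t(\eta)\ge1$, whose estimate then changes by at most a constant factor. The sum of all the estimates at most doubles, up to an additive constant. Hence only the constants in \AvgSparsify\ need to change.

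Our aim has been a short proof, and other algorithms are better in other respects. The sparsifiers of~\cite{SS} have $O(\epsilon^{-2}n\log n)$ edges, and those of Batson, Spielman and Srivastava~\cite{BSS} have $O(\epsilon^{-2}n)$. The algorithm of~\cite{BZ} has polylogarithmic parallel depth, whereas our scan of the edges is sequential.

The sequential scan is also what disposes of the weights. The proof of (A.1) compares an edge only with its predecessors, as do the online leverage scores of Cohen, Musco and Pachocki~\cite{CMP}. After sorting, these predecessors are at least as heavy as the edge, so we may treat them all as having its weight. The greedy spanner of Alth\"ofer et al.~\cite{ADDJS} uses sorting in the same way, and heavier edges are similarly flattened in the recent partitions of Peng, Sachdeva, Zhang and Zhao~\cite{PSZZ}.

\end{document}
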